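\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\exn}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\proof}{\noindent{\em Proof}.\ }
\newcommand{\eproof}{\hfill$\Box$\par\medskip}

\begin{document}
\title{On the joint distribution of the ruin times for a two-dimensional Sparre Andersen process with exponential claim sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two lines of insurance business receive exponential claims at the epochs of a common
renewal process. For an arbitrary inter-claim time distribution, we express the joint
Laplace transform of their ruin times through a single integral over the boundary of an
explicit planar domain. The area moments of this domain are the series that arise from
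Kendall's identity, which gives a formula for the conformal map in the integrand. As a
consequence, we find the exact stationary distributions for two exponential servers with
arbitrary renewal input, both in parallel (the fork-join queue) and in series (the tandem
$GI/M/1\to\cdot/M/1$).
\end{abstract}

\section{Introduction}

Consider two lines of business exposed to the same claim events. Their surpluses at time $t$ are
\[
U_i(t)=u_i+c_it-\sum_{j\le N(t)}X_{ij},\qquad i=1,2,
\]
with initial capitals $u_i\ge0$ and premium rates $c_i>0$. Here $N(t)$ counts the epochs
$T_0+\cdots+T_n$, $n\ge0$, that lie in $[0,t]$. All the $T_j$ and $X_{ij}$ are independent and
non-negative. The inter-claim times $T_1,T_2,\dots$ are identically distributed, with
$\pr(T_1>0)>0$, and the delay $T_0$ is arbitrary. Our aim is to find the joint distribution of
the ruin times
\[
\tau_i=\inf\{t\ge0:\,U_i(t)<0\},\qquad i=1,2,
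\]
when the claims in each line are exponential. We assume neither a density nor finite moments for
the $T_j$.

For one line the problem is solved. Dickson et al.~\cite{DHZ} treated Erlang inter-claim times.
Borovkov and Dickson~\cite{BD} removed this restriction by exchanging time and space and applying
Kendall's identity. For two lines (see~\cite{CYZ} for the model), the exact results that we know of
are of two kinds. In the first, the claims of the two lines are proportional or ordered, which
permits a reduction to one-dimensional problems~\cite{APP,BBR}. In the second, arrivals are Poisson.
These results are usually stated for the dual model, the fork-join queue, which was solved by Flatto
and Hahn~\cite{FH}; see also~\cite{Ba}. For general renewal input, approximations have been used
instead~\cite{KS}. The situation is similar for two queues in series. With Poisson input there is an
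exact solution even when the first server is not exponential~\cite{BIN}. With renewal input and
exponential servers, the decay rate of the second queue is known~\cite{GA}, but we know of no formula
for its distribution.

We solve the two-line ruin problem for every inter-claim time distribution (Theorem~1). The answer is
a transform, rather than a density as in~\cite{BD}, and it includes the ultimate ruin probabilities.
It involves one conformal map, which Theorem~2 expresses through the convolution powers of the
inter-claim time distribution. Theorem~3 then solves both queueing problems for arbitrary renewal input.

We use several ideas from earlier work. The exchange of time and space comes from~\cite{BD}. The passage
from a skip-free walk in the quadrant to a boundary value problem is the method of Cohen and
Boxma~\cite{CB,Co}, in whose work kernels of the same form as ours arise from Poisson arrivals and general
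service times. See~\cite{HRT} for a recent account, and for the difficulty of finding the conformal map when
the jumps are large. The link between parallel and series queues is a two-particle reflection argument of
the type used in~\cite{DW,Sc}.

\section{The main results}

\subsection{The ruin times}

Let $\pr(X_{ij}>x)=e^{-\lambda_ix}$ for $x\ge0$, and put
\[
\mu_i=\lambda_ic_i,\qquad \tilde f(s)=\exn\, e^{-sT_1},\qquad \tilde f_0(s)=\exn\, e^{-sT_0}.
\]
Fix $q_0,q_1,q_2\ge0$ and write $q=q_0+q_1+q_2$. We shall compute
\[
\Psi=\exn\bigl[e^{-q_1\tau_1-q_2\tau_2-q_0\max(\tau_1,\tau_2)};\ \tau_1<\infty,\ \tau_2<\infty\bigr].
\]
For $q_0=0$ this is the joint Laplace transform, and for $q=0$ it is the probability that both lines are
ruined. For $q_1=q_2=0$, subtracting $\Psi$ from the sum of the two marginal transforms gives the transform
of $\min(\tau_1,\tau_2)$. We assume that
\begin{equation}
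\text{either}\quad q>0,\qquad\text{or}\quad \mu_i\,\exn T_1>1\ \text{ for } i=1,2.
\label{cond}
\end{equation}
In the excluded case one line is ruined with probability one, and $\Psi$ is just the ruin probability of the other.

Let $z_i$ be the smallest positive root of Lundberg's equation for line $i$,
\begin{equation}
z=\mu_i\tilde f(q_0+q_i+\mu_i-z),
\label{lund}
\end{equation}
and number the lines so that $z_1\ge z_2$. Set
\[
\Lambda=q+\mu_1+\mu_2,\qquad h(v)=\mu_1\mu_2\tilde f(\Lambda-v)\quad(\re v\le\Lambda).
\]
Let $w_1$ be the smallest positive root of $z_1w=h(z_1+w)$, and let $\rho(t)$ be the smallest positive root of
$\rho^2=h(2\rho\cos t)$. Our domain is
\[
D=\{re^{\ii t}:\,0\le r<\rho(t)\},\qquad\text{and we put}\quad x_0=\rho(0).
\]
Thus $|z|^2=h(z+\bar z)$ on $\partial D$. Part~(i) of the proof below shows that these roots exist, that
$\partial D$ is an analytic Jordan curve, and that
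\begin{equation}
z_2\le w_1\le\mu_2,\qquad w_1=x_0\ \text{ if } z_1=x_0,\qquad w_1<x_0\ \text{ if } z_1>x_0.
\label{roots}
\end{equation}

Let $\varphi$ be the conformal map of the unit disc onto $D$ with $\varphi(0)=0$ and $\varphi'(0)>0$, and let $\chi$ be
its inverse. Both extend analytically across the boundary. Since $D$ is symmetric about the real axis,
$\varphi(\bar\zeta)=\overline{\varphi(\zeta)}$, and $\chi$ maps $[0,x_0]$ increasingly onto $[0,1]$. By~\eqref{roots}
we may define
\[
\alpha=\begin{cases}\chi(z_1),& z_1\le x_0,\\ 1/\chi(w_1),& z_1>x_0,\end{cases}
\qquad \beta=\chi(z_2),\qquad
k_{\alpha,\beta}(\theta)=\frac{1-\alpha\beta}{(1-\alpha e^{-\ii\theta})(1-\beta e^{\ii\theta})},
\]
with $k_{1,1}\equiv0$. For a function $g(z,w)$, write $g^\circ(\theta)=g(\varphi(e^{\ii\theta}),\varphi(e^{-\ii\theta}))$ and
\begin{equation}
\langle g\rangle=
\begin{cases}
\displaystyle\frac1{2\pi}\int_{-\pi}^{\pi}g^\circ(\theta)\,k_{\alpha,\beta}(\theta)\,d\theta,& z_1<x_0,\\[3ex]
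\displaystyle g(z_1,w_1)+\frac1{2\pi}\int_{-\pi}^{\pi}\bigl[g^\circ(\theta)-g(z_1,w_1)\bigr]k_{\alpha,\beta}(\theta)\,d\theta,& z_1\ge x_0.
\end{cases}
\label{bracket}
\end{equation}
This functional does not depend on $u_1$, $u_2$ or the distribution of $T_0$.

\begin{theorem}
If \eqref{cond} holds, then for all $u_1,u_2\ge0$,
\begin{equation}
\Psi=\Bigl\langle\,\tilde f_0(\Lambda-z-w)\,e^{-(\mu_1-z)u_1/c_1-(\mu_2-w)u_2/c_2}\Bigr\rangle .
\label{main}
\end{equation}
\end{theorem}

\proof We first use the accumulated premium as the time variable of a Poisson process. This turns ruin into the
exit of a lattice random walk from the quadrant. The walk is skip-free, so its exit distribution is described by two
functions of one variable. Optional stopping shows that their sum solves a Dirichlet problem in $D$. Finally we evaluate
them at $z_1$ and $z_2$, which requires one reflection when $z_1$ lies outside $D$.

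\medskip

(i)~We start with the facts stated before the theorem. There is an $R>0$ such that
\begin{equation}
2R<\Lambda,\qquad \kappa:=h(2R)/R^2<1.
\label{R}
\end{equation}
If $q>0$ or $\mu_1\ne\mu_2$, take $R=\sqrt{\mu_1\mu_2}$. Otherwise $\mu_1=\mu_2=\mu$ and $\mu\,\exn T_1>1$. Then
$\mu^2\tilde f(2\varepsilon)<\mu^2-2\mu\varepsilon$ for small $\varepsilon>0$, and we take $R=\mu-\varepsilon$.

Since $h$ is increasing and log-convex, the function $r\mapsto h(2r\cos t)^{1/2}-r$ is convex on $[0,R]$, positive at $0$ and
negative at $R$. It therefore has exactly one zero $\rho(t)$ in $(0,R)$, and its derivative there is negative. By the
implicit function theorem $\rho$ is real analytic. Hence $\partial D$ is an analytic Jordan curve inside $\{|z|<R\}$.

Comparing the two sides of~\eqref{lund} at $0$ and at $\mu_i$ shows that $z_i$ exists and that $z_i\le\mu_i$. Similarly,
$z_i<\mu_i$ if $\mu_i\exn T_1>1$. Put $s_1=q_0+q_1+\mu_1-z_1$. Then
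\[
h(z_1+\mu_2)=\mu_1\mu_2\tilde f(s_1+q_2)\le z_1\mu_2,
\]
so $w_1$ exists and $w_1\le\mu_2$. Chebyshev's inequality $\tilde f(s+s')\ge\tilde f(s)\tilde f(s')$, valid for $s,s'\ge0$, gives
\[
z_1w_1=\mu_1\mu_2\tilde f(s_1+q_2+\mu_2-w_1)\ge z_1\mu_2\tilde f(q_0+q_2+\mu_2-w_1).
\]
As $z_2$ is the smallest root of~\eqref{lund} for $i=2$, it follows that $z_2\le w_1$.

Suppose that $z_1=x_0$. The convex function $w\mapsto h(x_0+w)-x_0w$ vanishes at $x_0$. Its derivative there is
$h'(2x_0)-x_0$, which is negative by the sign of the derivative at $\rho(0)$ found above. Hence $w_1=x_0$.

Suppose that $z_1>x_0$. If $x_0>\mu_2$, then $w_1<x_0$ at once, so let $x_0\le\mu_2$. The function
$\ell=-\tilde f'/\tilde f$ is non-increasing. Also $z_1\ell(s_1)=-\mu_1\tilde f'(s_1)\le1$, because $z_1$ is the smallest root
of~\eqref{lund}. For $x_0\le z<z_1$ we have $\Lambda-z-x_0>s_1$, and so
\[
\frac{d}{dz}\log\frac{h(z+x_0)}{z}=\ell(\Lambda-z-x_0)-\frac1z\le\frac1{z_1}-\frac1z<0.
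\]
Therefore $h(z_1+x_0)/z_1<h(2x_0)/x_0=x_0$, which implies $w_1<x_0$. This proves~\eqref{roots}.

\medskip

(ii)~Let $\Pi_i(s)$ be the number of partial sums $X_{i1}+\cdots+X_{ik}$, $k\ge1$, that do not exceed $s$. Then $\Pi_1$ and $\Pi_2$
are independent Poisson processes with rates $\lambda_1$ and $\lambda_2$. Put $S_n=T_1+\cdots+T_n$, with $S_0=0$, and
\[
Y_i(n)=\Pi_i\bigl(u_i+c_i(T_0+S_n)\bigr)-n,\qquad n\ge0.
\]
Line $i$ is in deficit after its $(n+1)$st claim exactly when $Y_i(n)\le0$. The pair $Y=(Y_1,Y_2)$ is a random walk with steps
$(\xi_1-1,\xi_2-1)$. Given the corresponding inter-claim time $T$, the $\xi_i$ are independent Poisson variables with means $\mu_iT$.
Since $Y_i(0)\ge0$ and $Y_i$ decreases by at most one in each step,
\[
\tau_i=T_0+S_{\nu_i},\qquad\text{where}\quad\nu_i=\inf\{n\ge0:\,Y_i(n)=0\}.
\]
The increments of $(Y(n),S_n)$ are i.i.d.\ and independent of $(Y(0),T_0)$. For integers $a,b\ge0$, write $\exn_{a,b}$ for
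expectation when the walk starts at $(a,b)$, and define
\[
m(a,b)=\exn_{a,b}\bigl[e^{-q_1S_{\nu_1}-q_2S_{\nu_2}-q_0S_{\max(\nu_1,\nu_2)}};\ \nu_1,\nu_2<\infty\bigr].
\]
In parts (iii) and (iv) we prove that
\begin{equation}
m(a,b)=\langle e_{a,b}\rangle,\qquad\text{where}\quad e_{a,b}(z,w)=(z/\mu_1)^a(w/\mu_2)^b.
\label{mab}
\end{equation}

\medskip

(iii)~Let $\nu=\min(\nu_1,\nu_2)$ and
\begin{align*}
A(z)&=\exn_{a,b}\bigl[e^{-qS_\nu}(z/\mu_1)^{Y_1(\nu)};\ \nu=\nu_2<\infty\bigr],\\
B(w)&=\exn_{a,b}\bigl[e^{-qS_\nu}(w/\mu_2)^{Y_2(\nu)};\ \nu_1<\nu_2\bigr].
\end{align*}
These are power series with non-negative coefficients. The process
\[
M_n(z,w)=e^{-qS_n}(z/\mu_1)^{Y_1(n)}(w/\mu_2)^{Y_2(n)}
\]
is multiplied at each step by an independent factor with mean $h(z+w)/(zw)$. By~\eqref{R}, the variable
$M^*=\sum_{n\ge0}M_n(R,R)$ has the finite mean $e_{a,b}(R,R)/(1-\kappa)$. This mean bounds $A(R)+B(R)$, so $A$ and $B$ are analytic
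in a neighbourhood of $\overline D$.

For $z\in\partial D$, the stopped process $M_{\min(n,\nu)}(z,\bar z)$ is a martingale. It is dominated by $M^*$, because both
coordinates of $Y$ are non-negative up to time $\nu$. For the same reason it tends to zero on $\{\nu=\infty\}$. Hence
\begin{equation}
A(z)+B(\bar z)=e_{a,b}(z,\bar z),\qquad z\in\partial D.
\label{dir}
\end{equation}
The process $M_{\min(n,\nu)}(z_1,w_1)$ is also a martingale, and it is bounded by one. It too tends to zero on $\{\nu=\infty\}$.
For $q>0$ this holds because $S_n\to\infty$. For $q=0$ it holds because $z_1<\mu_1$ and $Y_1(n)\to\infty$, by~\eqref{cond}. Hence
\begin{equation}
A(z_1)+B(w_1)=e_{a,b}(z_1,w_1).
\label{refl}
\end{equation}

The same argument for a single coordinate gives
\[
\exn_{a,b}\bigl[e^{-(q_0+q_1)S_{\nu_1}};\ \nu_1<\infty\bigr]=(z_1/\mu_1)^a .
\]
(The one case it does not cover is $q_0+q_1=0$ with $\mu_1\exn T_1\le1$, and there both sides equal one.) The corresponding formula
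holds for the second coordinate. The strong Markov property at time $\nu$ now yields
\begin{equation}
m(a,b)=A(z_1)+B(z_2).
\label{smp}
\end{equation}

\medskip

(iv)~By~\eqref{dir}, $e_{a,b}^\circ(\theta)=A(\varphi(e^{\ii\theta}))+B(\varphi(e^{-\ii\theta}))$, and both $A\circ\varphi$ and
$B\circ\varphi$ are analytic on the closed unit disc. Assume for the moment that $\beta<1$. Partial fractions give
\[
k_{s,\beta}(\theta)=
\begin{cases}
1+\sum_{n\ge1}\bigl(s^ne^{-\ii n\theta}+\beta^ne^{\ii n\theta}\bigr),&0\le s<1,\\[1ex]
\sum_{n\ge1}\bigl(\beta^n-s^{-n}\bigr)e^{\ii n\theta},& s>1.
\end{cases}
\]
Integrating term by term, we obtain
\begin{equation}
\frac1{2\pi}\int_{-\pi}^{\pi}e_{a,b}^\circ(\theta)\,k_{s,\beta}(\theta)\,d\theta=
\begin{cases}
A(\varphi(s))+B(z_2),&0\le s<1,\\
B(z_2)-B(\varphi(1/s)),&s>1.
\end{cases}
\label{four}
\end{equation}

If $z_1<x_0$, then $\beta\le\alpha<1$, and~\eqref{mab} follows from~\eqref{smp} and~\eqref{four} with $s=\alpha$.

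If $z_1>x_0$, then $\beta<1<\alpha$ by~\eqref{roots}, and $k_{\alpha,\beta}$ has integral zero. By~\eqref{four} and~\eqref{refl},
\[
\langle e_{a,b}\rangle=e_{a,b}(z_1,w_1)+B(z_2)-B(w_1)=A(z_1)+B(z_2).
\]

If $z_1=x_0>z_2$, then $e_{a,b}(z_1,w_1)=e_{a,b}^\circ(0)$. For $s<1$,
\[
A(\varphi(s))+B(z_2)=e_{a,b}^\circ(0)+\frac1{2\pi}\int_{-\pi}^{\pi}\bigl[e_{a,b}^\circ(\theta)-e_{a,b}^\circ(0)\bigr]k_{s,\beta}(\theta)\,d\theta .
\]
The difference in square brackets is $O(|\theta|)$, and $k_{s,\beta}(\theta)=O(1/|\theta|)$ uniformly in $s$. Letting $s\uparrow1$
gives~\eqref{mab}.

In the remaining case $z_1=z_2=x_0$, formula~\eqref{mab} follows from~\eqref{smp} and~\eqref{dir} at $z=x_0$.

\medskip

(v)~It remains to average over the starting point. We have $\Psi=\exn\bigl[e^{-qT_0}m(Y(0))\bigr]$. Given $T_0$, the $Y_i(0)$ are
independent Poisson variables with means $\lambda_iu_i+\mu_iT_0$. Therefore
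\[
\sum_{a,b\ge0}\exn\bigl[e^{-qT_0};\,Y(0)=(a,b)\bigr]\,e_{a,b}(z,w)
\]
equals the function inside the angle brackets in~\eqref{main}. This series converges at $(z_1,w_1)$. Since $2R<\Lambda$, it also
converges uniformly for $|z|,|w|\le R$, and hence with its first derivatives on the curve of integration. So $\langle\cdot\rangle$ may be
applied term by term, and~\eqref{main} follows from~\eqref{mab}. \eproof

\subsection{The conformal map}

The substitution $e^{\ii\theta}=\chi(z)$ turns the first line of~\eqref{bracket} into
\[
\langle g\rangle=\frac{1-\alpha\beta}{2\pi\ii}\oint_{\partial D}\frac{g(z,\bar z)\,\chi'(z)\,dz}{(\chi(z)-\alpha)(1-\beta\chi(z))},
\]
and similarly for the second line. So only $\chi$ is needed. For $j,k\ge1$ put
\begin{equation}
\gamma_{jk}=\sum_{n\ge\max(j,k)}\frac{(\mu_1\mu_2)^n}{n\,(n-j)!\,(n-k)!}\,\exn\bigl[S_n^{2n-j-k}e^{-\Lambda S_n}\bigr].
\label{gamma}
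\end{equation}
In terms of the walk,
\[
\frac{j\gamma_{jk}}{\mu_1^j\mu_2^k}=\sum_{n\ge1}\frac jn\,\exn\bigl[e^{-qS_n};\ Y(n)-Y(0)=(-j,-k)\bigr].
\]
This is the expression that Kendall's identity gives for the first passage of $Y_1$ through $j$ levels, jointly with the position of $Y_2$.
It involves only the unrestricted walk. The next result shows that these numbers nevertheless determine the conformal map.

\begin{theorem}
If \eqref{cond} holds, then
\begin{equation}
\gamma_{jk}=\frac1\pi\iint_Dz^{j-1}\bar z^{\,k-1}\,dx\,dy\qquad(z=x+\ii y).
\label{area}
\end{equation}
In particular, the matrix $(\gamma_{jk})_{j,k\le n}$ is positive definite. If $(p_{n1},\dots,p_{nn})$ is the first row of its inverse, then
\begin{equation}
\chi(z)=\lim_{n\to\infty}\frac1{\sqrt{p_{n1}}}\sum_{j=1}^np_{nj}\frac{z^j}{j}.
\label{chi}
\end{equation}
These polynomials and their first derivatives converge uniformly on $\overline D$ at a geometric rate.
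\end{theorem}

\proof We compute a Laurent coefficient in two ways, and then apply the classical construction of Bieberbach polynomials
(see~\cite{Ga}).

\medskip

(i)~On the torus $|z|=|w|=R$ we have $|h(z+w)/(zw)|\le\kappa<1$. Hence
\[
-\log\Bigl(1-\frac{h(z+w)}{zw}\Bigr)=\sum_{n\ge1}\frac{(\mu_1\mu_2)^n}{n\,z^nw^n}\,\exn\, e^{(z+w-\Lambda)S_n}.
\]
Expanding the exponentials gives an absolutely convergent Laurent series, in which the coefficient of $z^{-j}w^{-k}$ is $\gamma_{jk}$.

Now put $z=\zeta e^{\ii t}$ and $w=\zeta e^{-\ii t}$, where $|\zeta|=R$. By Rouch\'e's theorem, $\zeta^2-h(2\zeta\cos t)$ has exactly two zeros
in $|\zeta|\le R$. They must be $\rho(t)$ and $-\rho(t+\pi)$. So the function above equals
\[
-\log\Bigl(1-\frac{\rho(t)}\zeta\Bigr)-\log\Bigl(1+\frac{\rho(t+\pi)}\zeta\Bigr)
\]
plus a function of $\zeta$ that is analytic in the disc. Since $z^{-j}w^{-k}=\zeta^{-j-k}e^{-\ii(j-k)t}$, we conclude that
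\[
\gamma_{jk}=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\rho(t)^{j+k}+(-\rho(t+\pi))^{j+k}}{j+k}\,e^{\ii(j-k)t}\,dt
=\frac1\pi\int_{-\pi}^{\pi}\frac{\rho(t)^{j+k}}{j+k}\,e^{\ii(j-k)t}\,dt .
\]
This is~\eqref{area} in polar coordinates.

\medskip

(ii)~Give the square-integrable analytic functions on $D$ the inner product $(F,G)=\pi^{-1}\iint_DF\overline G\,dx\,dy$. A change of variables
and the mean value property show that $K=\chi'(0)\chi'$ satisfies $(F,K)=F(0)$ for every such $F$. By~\eqref{area}, the polynomial
$K_n(z)=\sum_{j\le n}p_{nj}z^{j-1}$ satisfies $(F,K_n)=F(0)$ for every polynomial $F$ of degree less than $n$. Thus $K_n$ is the orthogonal
projection of $K$ onto these polynomials.

By the Bernstein--Walsh theorem~\cite{Ga}, a function analytic in a neighbourhood of $\overline D$ can be approximated uniformly on $\overline D$ by
polynomials, at a rate geometric in the degree. Hence $\|K-K_n\|=O(r^n)$ for some $r<1$. Next, for each $\varepsilon>0$, polynomials $F$ of degree at
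most $n$ satisfy
\[
\max_{\overline D}|F|\le C_\varepsilon(1+\varepsilon)^n\|F\|.
\]
This follows from the mean value property on a slightly contracted copy of the star-shaped set $\overline D$, and from Bernstein's lemma on the growth
of polynomials outside a compact set. Applying this bound to $K_{n+1}-K_n$ and summing shows that $K_n\to K$ uniformly on $\overline D$ at a geometric
rate. In particular $p_{n1}=K_n(0)\to\chi'(0)^2$. Integrating from $0$ to $z$ gives~\eqref{chi}. \eproof

\subsection{Two servers in parallel and in series}

Now let $T_1,T_2,\dots$ be the inter-arrival times of customers, with simultaneous arrivals admitted one after another. There are two first-come,
first-served exponential servers, with rates $\mu_1$ and $\mu_2$ such that $\mu_i\exn T_1>1$. We take $q=0$ in the definitions above. If $z_1<z_2$, we
define $\langle\cdot\rangle$ by exchanging the two indices and the two variables, so that~\eqref{mab} remains true.

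In the \emph{parallel} system, each customer brings one job to each server. In the steady state, let $Q_i$ be the number of jobs that an arriving
customer finds at server~$i$, and let $W_i$ be the sojourn time of that customer's job there. In the \emph{series} system, each customer visits server~1
and then server~2. In the steady state, let $L_1$ and $L$ be the numbers of customers that an arrival finds at server~1 and in the whole system, and let
$W$ be its total sojourn time.

\begin{theorem}
For the parallel system, for integers $a,b\ge0$ and for $t_1,t_2\ge0$,
\begin{gather}
G(a,b):=\pr(Q_1<a,\,Q_2<b)=1-(z_1/\mu_1)^a-(z_2/\mu_2)^b+\langle e_{a,b}\rangle,
\label{par}\\
\pr(W_1>t_1,\,W_2>t_2)=\bigl\langle e^{-(\mu_1-z)t_1-(\mu_2-w)t_2}\bigr\rangle .
\label{parW}
\end{gather}
For the series system with $\mu_1\ne\mu_2$, for integers $0\le a\le b$,
\begin{multline}
(\mu_2-\mu_1)\,\pr(L_1<a,\,L<b)=\mu_2G(a,b+1)-\mu_1G(a,b)\\
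-\mu_1(\mu_1/\mu_2)^{b-a}\bigl[G(b+1,a)-G(b,a)\bigr],
\label{ser}
\end{multline}
and for $t\ge0$,
\begin{multline}
(\mu_2-\mu_1)\,\pr(W>t)=(\mu_2-z_1)e^{-(\mu_1-z_1)t}-(\mu_1-z_2)e^{-(\mu_2-z_2)t}\\
+\bigl\langle(z-w)\,e^{-(\mu_1+\mu_2-z-w)t}\bigr\rangle .
\label{serW}
\end{multline}
\end{theorem}

\proof The parallel system is dual to the walk $Y$. We pass from it to the series system by an identity that holds for any arrival times.

\medskip

(i)~From one arrival to the next, $Q_i$ changes to $\max(Q_i+1-\xi_i,0)$, where $(\xi_1,\xi_2)$ is as in the proof of Theorem~1. Start with an empty
system and reverse the order of the steps. The pair found by the $(n+1)$st customer is then distributed as
\[
\Bigl(\max_{0\le k\le n}\bigl(Y_1(0)-Y_1(k)\bigr),\ \max_{0\le k\le n}\bigl(Y_2(0)-Y_2(k)\bigr)\Bigr).
\]
Letting $n\to\infty$ gives $\pr(Q_1\ge a,Q_2\ge b)=m(a,b)$, and~\eqref{par} follows from~\eqref{mab}. Further, $W_i>t_i$ means that $Q_i\ge\pi_i$, where
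the numbers $\pi_i$ of potential service completions are independent Poisson variables with means $\mu_it_i$. Averaging as in part~(v) of the proof of
Theorem~1 gives~\eqref{parW}.

\medskip

(ii)~Fix finitely many arrival times, and start both systems empty. Let $G_t(a,b)$ and $V_t(a,b)$ be the probabilities at time $t$ of the events in
\eqref{par} and~\eqref{ser}. For all $a,b\ge0$, define $(\mu_2-\mu_1)V^*_t(a,b)$ to be the right-hand side of~\eqref{ser} with $G_t$ in place of $G$. We claim that
\begin{equation}
V_t(a,b)=V_t^*(a,b),\qquad 0\le a\le b.
\label{link}
\end{equation}
Both sides vanish when $a=0$. Initially, both equal one when $a\ge1$. For $a,b\ge1$, an arrival replaces the value at $(a,b)$ by the value at $(a-1,b-1)$,
in both $G_t$ and $V_t$. This preserves~\eqref{link}. It remains to consider the intervals between arrivals.

On such an interval, for $a,b\ge1$,
\begin{equation}
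\partial_tG_t(a,b)=\mu_1[G_t(a+1,b)-G_t(a,b)]+\mu_2[G_t(a,b+1)-G_t(a,b)].
\label{free}
\end{equation}
In the series system, for $1\le a\le b$, the set $\{L_1<a,L<b\}$ can be entered in two ways. One is a completion at server~1 when $L_1=a$ and $L<b$, which
is impossible if $a=b$. The other is a completion at server~2 when $L_1<a$ and $L=b$, in which case server~2 is necessarily busy. So $V_t$ satisfies
\eqref{free} for $a<b$, and it satisfies~\eqref{free} without the first term for $a=b$.

Direct substitution shows that $(\mu_1/\mu_2)^{b-a}G_t(b,a)$ also solves~\eqref{free}. Hence so do
\[
\Delta_t(a,b)=G_t(a,b)-(\mu_1/\mu_2)^{b-a}G_t(b,a)
\]
and $(\mu_2-\mu_1)V_t^*(a,b)=\mu_2\Delta_t(a,b+1)-\mu_1\Delta_t(a,b)$. Moreover,
\begin{equation}
V_t^*(b+1,b)=V_t^*(b,b)=\frac{\mu_2G_t(b,b+1)-\mu_1G_t(b+1,b)}{\mu_2-\mu_1},
\label{diag}
\end{equation}
so for $V_t^*$ the first term in~\eqref{free} vanishes when $a=b$. Thus $V_t$ and $V_t^*$ solve the same linear system on $\{1\le a\le b\}$. The function $V^*_t$
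is bounded there, because $G_t(b+1,a)=G_t(b,a)$ once $b$ exceeds the number of arrivals. The system is given by a bounded operator, so it has only one bounded
solution with given initial values. This proves~\eqref{link}.

\medskip

(iii)~Apply~\eqref{link} just before the $n$th arrival, average over the inter-arrival times, and let $n\to\infty$. This gives~\eqref{ser}. The limit is a
proper distribution by~\eqref{diag}.

A customer's sojourn time in the series system does not depend on later arrivals, so we suppress them and measure time from that customer's arrival. Then
$\pr(W\le t)=V_t(1,1)$. In the steady-state limit,
\[
G_t(a,b)=\exn\, G(a-1+\pi_1,\,b-1+\pi_2),\qquad a,b\ge1,
\]
where the $\pi_i$ are independent Poisson variables with means $\mu_it$. Inserting~\eqref{par} here, and then using~\eqref{diag} with $b=1$, gives~\eqref{serW}.
\eproof

Equal rates $\mu_1=\mu_2=\mu$ are covered by a limit. Write the service times as unit exponentials divided by $\mu_i$. By the law of large numbers, for $\mu_2$ near
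$\mu$ the stationary sojourn time is almost surely a maximum of finitely many continuous functions of $\mu_2$. So we may let $\mu_2\to\mu$ in~\eqref{serW}. The
functions $\rho$ converge uniformly, and hence so do the maps $\varphi$ on the closed disc, by Rad\'o's theorem~\cite{Po}. If $T_1$ is not constant, then $\alpha<1$
(see Section~3.1). Only the odd part $-\ii\sum_n(\alpha^n-\beta^n)\sin n\theta$ of $k_{\alpha,\beta}$ contributes to~\eqref{serW}. With $z'=dz_1/d\mu_1$, the limit is
\begin{multline*}
\pr(W>t)=\bigl[1+z'+(1-z')(\mu-z_1)t\bigr]e^{-(\mu-z_1)t}\\
-\frac{z'\chi'(z_1)}{\pi}\int_{-\pi}^{\pi}e^{-2(\mu-\re\varphi(e^{\ii\theta}))t}\,
\frac{(1-\alpha^2)\sin\theta\,\im\varphi(e^{\ii\theta})}{(1-2\alpha\cos\theta+\alpha^2)^2}\,d\theta .
\end{multline*}
The case of constant $T_1$ is elementary, as we show in Section~3.3.

\section{Examples}

\subsection{Identical lines}

Let the two lines have the same parameters $\lambda$, $c$ and $u$. Put $\mu=\lambda c$ and take $q_1=q_2$. Then $z_1=z_2$, so $z_1\le x_0$ by~\eqref{roots}. If $T_1$ is
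not constant, the inequality is strict. Indeed, $s_1>0$ and
\[
z_1^2=\mu^2\tilde f(s_1)^2<\mu^2\tilde f(2s_1)\le h(2z_1).
\]
For $\alpha<1$, the function $k_{\alpha,\alpha}$ is the Poisson kernel. So Theorem~1 reads
\begin{equation}
\Psi=\exn\Bigl[\tilde f_0(\Lambda-2\re Z)\,e^{-2(\mu-\re Z)u/c}\Bigr],
\label{BM}
\end{equation}
where $Z$ is the point at which a planar Brownian motion started at $z_1$ first meets $\partial D$. In particular, as a function of $u$, the probability that both lines
are ruined is always a mixture of exponentials.

For one line, Borovkov and Dickson~\cite{BD} observed in examples that more variable inter-claim times gave larger ruin probabilities. Formula~\eqref{BM} gives a
comparison of this kind for two lines. It needs only an ordering of Laplace transforms, which is weaker than the convex order.

\begin{corollary}
Consider two models with identical lines, both satisfying~\eqref{cond}, which differ only in the distributions of $T_0$ and $T_1$. Mark the second with a star. If
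$\tilde f\le\tilde f^*$ and $\tilde f_0\le\tilde f_0^*$ on $[0,\infty)$, then $\Psi\le\Psi^*$.
\end{corollary}

\proof The definitions give $z_1\le z_1^*$ and $D\subset D^*$. Let $g(Z)$ be the expression averaged in~\eqref{BM}, and let $H$ be the harmonic function in $D$ with boundary
values $g$. Then $\Psi=H(z_1)$. The function $g^*$ is a convex function of $\re z$, and so it is subharmonic. Hence $H^*\ge g^*\ge g$ on the closure of $D^*$, and the maximum
principle gives $H^*\ge H$ on $\overline D$. By~\eqref{dir}, $H^*$ is a positive combination of functions $A(z)+B(\bar z)$ with non-negative coefficients, so it is non-decreasing
on $[0,x_0^*]$. Therefore $H(z_1)\le H^*(z_1)\le H^*(z_1^*)$. \eproof

For instance, let $T_0$ have the same distribution as $T_1$, and prescribe $\exn T_1=d$ and $\exn T_1^2=d^2/p$, where $0<p\le1$. It is known~\cite{Ec} that
\[
e^{-ds}\le\tilde f(s)\le1-p+pe^{-ds/p}.
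\]
So, over all inter-claim time distributions with these two moments, $\Psi$ is largest for the distribution with mass $1-p$ at $0$ and mass $p$ at $d/p$. This holds for every $u$.
The value of $\Psi$ for constant inter-claim times is a lower bound.

\subsection{Gamma inter-claim times}

If $T_1$ has the gamma distribution with shape $r>0$ and rate $\eta$, then~\eqref{gamma} becomes
\[
\gamma_{jk}=\sum_{n\ge\max(j,k)}\frac{(\mu_1\mu_2\eta^r)^n}{n\,(n-j)!\,(n-k)!}\,
\frac{\Gamma(nr+2n-j-k)}{\Gamma(nr)\,(\eta+\Lambda)^{nr+2n-j-k}},
\]
and $\chi$ is given by~\eqref{chi}.

For Poisson arrivals ($r=1$), the map can be written in closed form. Put
\[
J(z)=\frac{\eta\mu_1\mu_2}z+(\eta+\Lambda)z-z^2 .
\]
On $\partial D$ we have $z\bar z(\eta+\Lambda-z-\bar z)=\eta\mu_1\mu_2$, which shows that $J$ is real there. The function $\chi+1/\chi$ is also real there. In $D$, each of the two has
a single simple pole, at $0$, with a real residue. They are therefore related by a real affine map. With $x_1=-\rho(\pi)$, this gives
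\[
\chi(z)+\frac1{\chi(z)}=\frac{4J(z)-2J(x_0)-2J(x_1)}{J(x_0)-J(x_1)} .
\]

This case provides two checks. For $q=0$ we have $z_1=z_2=\eta$. Hence $k_{\alpha,\beta}$ is even, and the last term in~\eqref{serW} vanishes. What remains is the classical fact
that $W$ is a sum of independent exponential variables with rates $\mu_1-\eta$ and $\mu_2-\eta$.

Next, let $\mu_1=\mu_2=\mu$. By~\eqref{parW}, $\exn\min(W_1,W_2)=\langle(2\mu-z-w)^{-1}\rangle$. The function $y=\chi-1/\chi$ is purely imaginary on $\partial D$, and on that curve
\[
\frac1{2\mu-z-\bar z}=\re\biggl[\frac2{\eta-z}-\frac1\eta+\frac{J'(\eta)\,\bigl(1+y(z)/y(\eta)\bigr)}{J(z)-J(\eta)}\biggr].
\]
The function in square brackets is analytic in $D$, and its value at $z=\eta$ is $(4+\eta/\mu)/(8(\mu-\eta))$. Consequently
\[
\exn\max(W_1,W_2)=\frac{12-\eta/\mu}{8(\mu-\eta)},
\]
which is the formula of Nelson and Tantawi~\cite{NT}.

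\subsection{Constant inter-claim times}

Let $T_1=d$ and $q_0=0$. The function $ze^{-d(z-\Lambda/2)}/\sqrt{\mu_1\mu_2}$ has modulus one on $\partial D$ and a single zero in $D$, so it equals $\chi(z)$. Multiplying the two
equations~\eqref{lund} gives $z_1z_2=h(z_1+z_2)$. Hence $w_1=z_2$ by~\eqref{roots}. Also $z_1\ge x_0$, since otherwise we would have $\chi(z_1)\chi(z_2)=1$ with both factors less than
one. Thus $\alpha\beta=1$ and $\langle g\rangle=g(z_1,z_2)$. This agrees with the fact that the two lines are now independent given $T_0$.

The two stations of the series system are still dependent. With $s_i=\mu_i-z_i$, formula~\eqref{serW} gives the sojourn time distribution for $D/M/1\to\cdot/M/1$:
\[
\pr(W>t)=\frac{(\mu_2-z_1)e^{-s_1t}-(\mu_1-z_2)e^{-s_2t}+(z_1-z_2)e^{-(s_1+s_2)t}}{\mu_2-\mu_1}.
\]
For equal rates, one lets $\mu_2\to\mu_1$ in this expression.

\end{document}
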